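\documentclass[amsmath,amssymb,preprint]{revtex4}

\begin{document}
\title{Self-gravitating ring around a Kerr black hole: The complete first-order shift of the innermost stable circular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thin fluid ring of mass $m$ and half-thickness $r$, orbiting a Kerr black hole of mass $M$, has an innermost stable circular orbit (ISCO) whose frequency is shifted by self-gravity. The relative shift has the form $\mu[g\ln(M/r)+c]$, where $\mu=m/M$. Only the logarithmic term has been estimated before. We obtain the energy of the system through order $m^2$ in elementary functions, for every subextremal spin, and from it both $g$ and $c$. Our $g$ corrects the published coefficient. For a Schwarzschild black hole and a polytrope of index $n$ we find $g=31\sqrt3/128\pi$ and $c\simeq0.616-0.014(1-n)$. For a co-rotating ring around a nearly extremal black hole the shift tends to $\mu/2\sqrt3$, whereas the earlier formula tends to zero.
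\end{abstract}
\maketitle

\section{Introduction}

Circular geodesics around a black hole lose their stability at the innermost stable circular orbit (ISCO) \cite{BPT}. The frequency of this orbit can be read off at infinity, so it is a gauge-invariant probe of the strong field. Its test-mass value in the Schwarzschild spacetime is $M\Omega_0=6^{-3/2}$.

If the orbiting body has a small mass $m=\mu M$, the frequency acquires a correction of order $\mu$. For a point particle and a Schwarzschild black hole, Barack and Sago \cite{BS} found a relative shift of $0.251\mu$. Isoyama {\it et al.} \cite{Iso} extended the calculation to rotating black holes. Van de Meent \cite{vdM} followed it to nearly extremal spin, where the shift oscillates, with an amplitude of about $10^{-5}\mu$, around the analytically known value $\mu/2\sqrt3$. At generic spin these results are numerical.

An axisymmetric ring is a simpler companion, and it does not radiate. Will \cite{Will} found its field around a slowly rotating black hole as a multipole series, and \v{C}\'{\i}\v{z}ek and Semer\'ak \cite{CS} put the corresponding Green functions in closed form. For a Kerr black hole, Sano and Tagoshi \cite{ST} constructed the field as a mode sum. Kofro\v{n} and Kotla\v{r}\'{\i}k \cite{KK} recently expressed stationary axisymmetric perturbations of the Kerr metric in Weyl coordinates through a Debye potential.

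The ISCO of a self-gravitating ring of half-thickness $r$ was studied by Hod \cite{Hod} (see \cite{Hod2} for related models). He observed that the self-energy of the ring produces a shift of order $\mu\ln(M/r)$. To estimate it he added the Newtonian self-energy to the energy of a Kerr geodesic. For a nonrotating black hole this gave
\begin{equation}\label{hod}
\Omega_{\rm isco}/\Omega_0=1+\mu\Big[\frac{3}{4\sqrt2\,\pi}\ln(M/r)+O(1)\Big].
\end{equation}
The $O(1)$ term depends on the full relativistic field of the ring and was left undetermined.

In this paper we calculate the whole shift of order $\mu$, for all spins $|a|<M$. The main results are the free energy (\ref{F}), with the function (\ref{calF}), and the shift (\ref{shift}). They supply the missing constant, and they show that the coefficient of the logarithm in \cite{Hod} has to be corrected. The constant is not a small refinement: at $a=0$ it exceeds the logarithmic term unless $r\lesssim10^{-2}M$, and for a co-rotating ring it is all that survives as $a\to M$.

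Two known ideas enter the derivation. One is to obtain the ISCO from the redshift by means of the first law of black-hole mechanics \cite{LBB,Iso}. The other is to generate linear perturbations from products of solutions of the linear system of the stationary axisymmetric Einstein equations \cite{BZ,BM}.

\section{The black-hole-ring system}

We use geometrized units. The parameters $M$ and $a$ are defined by the area and the angular momentum $J_H=Ma$ of the horizon, through the Kerr relations, and we set $M=1$. The angular velocity $\Omega$ of the ring is positive, so $a<0$ describes counter-rotation. With Boyer-Lindquist coordinates $(R,\theta)$, let
\begin{gather}
\sigma=\sqrt{1-a^2},\quad x=R-1,\quad y=\cos\theta,\quad
\Delta=x^2-\sigma^2,\quad \Sigma=R^2+a^2y^2,\nonumber\\
\rho=\sqrt\Delta\,\sin\theta,\qquad \zeta=xy .
\end{gather}
Here $(\rho,\zeta)$ are Weyl coordinates, and the horizon is at $R_+=1+\sigma$.

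We label $\Omega$ by the radius $R=q^2$ of the equatorial geodesic with that frequency, and define
\begin{gather}
\Gamma=q^3(q^3-3q+2a),\quad e=q^3-2q+a,\quad j=2q-a,\nonumber\\
l=q^4-aj,\qquad K=(q^2-1)(j-aq^2).
\end{gather}
The frequency, specific energy, specific angular momentum and redshift $z=1/u^t$ of the geodesic are \cite{BPT}
\begin{equation}
\Omega=\frac1{q^3+a},\quad E=\frac e{\sqrt\Gamma},\quad L=\frac l{\sqrt\Gamma},\quad z=E-\Omega L=\Omega\sqrt\Gamma .
\end{equation}
The world sheet of the ring has area element $\rho\,dt\,d\phi$. Its rest mass per unit proper length is therefore
\begin{equation}
\lambda=\frac{mz}{2\pi\rho}.
\end{equation}

The ring is a uniformly rotating isentropic fluid. Its pressure is a constant $b$ times the power $1+1/n$ of the rest-mass density, and $n=0$ is the incompressible case. We assume that the proper half-thickness $r$ satisfies
\begin{equation}\label{regime}
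(r/M)^2\ll\mu\ll[\ln(M/r)]^{-2}.
\end{equation}
The first inequality makes tidal forces negligible inside the ring. The second makes terms of higher order in its mass negligible. As usual in perturbation theory, we take the equilibria to form a smooth family. Remainders below are orders in this expansion, not rigorous bounds.

In the regime (\ref{regime}) a short piece of the ring is, in its rest frame, a Newtonian polytropic cylinder \cite{Ost,PH}. Hydrostatic equilibrium implies that the pressure integrated over the cross-section is $\lambda^2/2$. Hence the internal energy per unit length is $n\lambda^2/2$, and
\begin{equation}\label{rlaw}
r^2\propto b^n\lambda^{1-n}.
\end{equation}

Outside the fluid the metric perturbation $h$ is that of a line source. We fix it by requiring asymptotic flatness and an unchanged horizon area and angular momentum. Let $d$ be the distance from the ring in the $(\rho,\zeta)$ plane; on the surface of the fluid $d=rx/R$. In Sec.~III we show that near the ring
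\begin{equation}\label{huu}
h_{\alpha\beta}u^\alpha u^\beta=4\lambda\big[\ln(8\rho/d)+{\cal F}+o(1)\big],
\end{equation}
where
\begin{equation}\label{calF}
{\cal F}=\frac{\rho}{\Gamma^2}\Big[8\rho e^2+16eKI_1-8K^2I_2+\pi\big(8e^2-l^2-2\sigma^2j^2\big)\Big].
\end{equation}
All quantities are evaluated on the geodesic, and $I_k=\int_\rho^\infty dv\,(v^2+\sigma^2)^{-k}$, that is,
\begin{equation}
I_1=\frac1\sigma\arcsin\frac\sigma x,\qquad I_2=\frac1{2\sigma^2}\Big(I_1-\frac\rho{x^2}\Big).
\end{equation}

Equation (\ref{huu}) determines the energy of the system. Let $J$ be the angular momentum of the ring and $F=M_{\rm ADM}-\Omega J$ the free energy. At fixed horizon area and $J_H$, the first law for a black hole surrounded by fluid \cite{BCH} reads
\begin{equation}\label{first}
dF=-J\,d\Omega+z_s\,dm+{\cal U}\,d\ln b .
\end{equation}
Here $z_s$ is the redshift on the surface of the fluid. The last term is the heat term, and ${\cal U}=nmz\lambda/2$ is the redshifted internal energy.

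At fixed $\Omega$, the background redshift is stationary with respect to displacements from the geodesic. The displacement of the ring thus affects $z_s$ only at second order, and
\begin{equation}
z_s=z-2z\lambda\big[\ln(8\rho/d)+{\cal F}\big].
\end{equation}
We integrate (\ref{first}) from $m=0$ at fixed $\Omega$, taking $b\propto m$. By (\ref{rlaw}) we have $d\propto m^{1/2}$ on this path, so (\ref{regime}) holds all along it. The result is
\begin{equation}\label{F}
F=1+mz-\frac{m^2z^2}{2\pi\rho}\,(\Lambda+{\cal F}),\qquad
\Lambda=\ln\frac{8R\rho}{xr}+\frac{1-n}4,
\end{equation}
with errors of order $m^3\ln^2(1/r)$ and $mr^2$. The angular momentum and the total mass follow from $J=-\partial F/\partial\Omega$ and $M_{\rm ADM}=F+\Omega J$.

The weak-field limit provides a check. For $a=0$ and $R\gg1$ we have $z^2/\rho\simeq(1-2/R)/R$ and ${\cal F}\simeq(8-\pi)/R$. At leading order (\ref{F}) reduces to the Newtonian energy of a thin ring \cite{Ost,PH}. The $1/R$ corrections can be recovered from the Einstein-Infeld-Hoffmann Lagrangian \cite{LL}, in which the harmonic radius of the ring is $R-1$. The Newtonian interaction of two elements at angular separation $\phi$ is multiplied there by $1+[\frac{15}2\sin^2(\phi/2)-3]/R$. The three-body term centered on the black hole adds $m^2/2R^2$ to $F$. Averaging over $\phi$ gives the factor $1-2/R$ and the constant $\frac{15}2-\pi$. The remaining $\frac12$ arises from the finite thickness, because the line joining two nearby elements is not tangent to the ring.

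\section{The self-field of the ring}

We now derive (\ref{huu}) and (\ref{calF}). To first order in $m$ the source is dust. The $(t,\phi)$ block of the metric therefore has determinant $-\rho^2$ in Weyl coordinates and obeys a closed equation. Only this block is needed.

\subsection{Linear perturbations}

We describe vectors in the $(t,\phi)$ plane by their components $(X^0,X^1)$ in Carter's orthonormal frame, where
\begin{equation}
\partial_t=\frac{(\sqrt\Delta,\,-a\sin\theta)}{\sqrt\Sigma},\qquad
\partial_\phi=\frac{\sin\theta\,(-a\sqrt\Delta\sin\theta,\,R^2+a^2)}{\sqrt\Sigma}.
\end{equation}
Let $V=\rho^{-1/2}(\partial_t,\partial_\phi)$ be the unimodular matrix with these columns. Let $\eta={\rm diag}(-1,1)$, and let $*$ be the matrix which exchanges the two components of a vector. The metric block is $\rho V^T\eta V$.

Split $dV\,V^{-1}={\cal A}+{\cal B}$, where ${\cal A}$ commutes and ${\cal B}$ anticommutes with $*$. Put $D=d-[{\cal A},\cdot\,]$ and $\xi=\zeta+i\rho$. The vacuum equation is $D_{\bar\xi}(\rho{\cal B}_\xi)+D_\xi(\rho{\cal B}_{\bar\xi})=0$. Combined with the identity $D_{\bar\xi}{\cal B}_\xi=D_\xi{\cal B}_{\bar\xi}$, it gives
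\begin{equation}\label{bg}
D_{\bar\xi}(2i\rho{\cal B}_\xi)=-D_\xi(2i\rho{\cal B}_{\bar\xi})=-\tfrac12({\cal B}_\xi+{\cal B}_{\bar\xi}).
\end{equation}
Consider a perturbation $\delta V=\frac12\varphi V$, with $\varphi$ anticommuting with $*$. Its frame components are $h=\eta\varphi$, so that $h_{00}=h_{11}$. Since $\delta{\cal B}=\frac12D\varphi$ and $\delta{\cal A}=\frac12[\varphi,{\cal B}]$, it obeys
\begin{equation}\label{lin}
D_{\bar\xi}(\rho D_\xi\varphi)+D_\xi(\rho D_{\bar\xi}\varphi)
=\rho\big[{\cal B}_\xi,[{\cal B}_{\bar\xi},\varphi]\big]+\rho\big[{\cal B}_{\bar\xi},[{\cal B}_\xi,\varphi]\big].
\end{equation}

Introduce a spectral parameter $w$, and set $\alpha=w-\xi$, $\beta=w-\bar\xi$ and $S=\sqrt{\alpha\beta}$. The linear system of \cite{BZ,BM} is
\begin{equation}\label{lax}
\partial_\xi\chi=\Big({\cal A}_\xi+\frac\beta S{\cal B}_\xi\Big)\chi,\qquad
\partial_{\bar\xi}\chi=\Big({\cal A}_{\bar\xi}+\frac\alpha S{\cal B}_{\bar\xi}\Big)\chi .
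\end{equation}
Given two solutions, form the traceless matrix $Q=\frac12(\chi\psi^T+\psi\chi^T)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Split it as $Q_\parallel+Q_\perp$, in the same way as ${\cal A}+{\cal B}$, and put $\varphi=Q_\perp/S$. Equation (\ref{lax}) gives
\[
\alpha D_\xi\varphi=\tfrac12\varphi+[{\cal B}_\xi,Q_\parallel],\qquad
D_{\bar\xi}Q_\parallel=\alpha[{\cal B}_{\bar\xi},\varphi],
\]
together with the same relations with $\xi$ and $\bar\xi$ exchanged. Using (\ref{bg}) and $\beta-\alpha=2i\rho$, we obtain
\[
D_{\bar\xi}(2i\rho D_\xi\varphi)=2i\rho\big[{\cal B}_\xi,[{\cal B}_{\bar\xi},\varphi]\big]
-\frac{\alpha+\beta}{4\alpha\beta}\varphi-\frac{[{\cal B}_\xi,Q_\parallel]}{2\alpha}-\frac{[{\cal B}_{\bar\xi},Q_\parallel]}{2\beta}.
\]
The last three terms are symmetric under $\xi\leftrightarrow\bar\xi$, while $i\rho$ changes sign. They cancel in (\ref{lin}), which is therefore satisfied. In terms of the metric, we have shown that $h=\chi\odot\psi/S$ is a linear perturbation, where $\chi\odot\psi=\eta Q_\perp$ has components
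\begin{equation}\label{odot}
(\chi\odot\psi)_{00}=\tfrac12(\chi^0\psi^1+\chi^1\psi^0),\qquad
(\chi\odot\psi)_{01}=-\tfrac12(\chi^0\psi^0+\chi^1\psi^1).
\end{equation}
These formulas keep their form in any boosted frame.

\subsection{The Kerr background}

Define $\gamma=(w-\zeta+S)/\rho$, $\tau=\gamma-\gamma^{-1}=2(w-\zeta)/\rho$ and $W=w^2-\sigma^2$, and introduce the vectors
\begin{equation}
P=\frac{\big(\sqrt\Delta\,(w+y),\,-aw\sin\theta\big)}{\sqrt\Sigma},\qquad
Z=-\frac{\big((x+\sigma^2)\sin\theta,\,a\sqrt\Delta\big)}{\sqrt\Sigma}.
\end{equation}
Two solutions of (\ref{lax}) are
\begin{equation}
\chi=\gamma^{1/2}P+\gamma^{-1/2}Z,\qquad \tilde\chi=*(\gamma^{-1/2}P-\gamma^{1/2}Z).
\end{equation}
To prove this, note four properties of the matrix $\Psi=(\chi,\tilde\chi)$, each of which follows by substitution.
\begin{enumerate}
\item $\det\Psi=Z\cdot Z-P\cdot P+\tau P\cdot Z=W$.
\item At $w=\sigma$ and $S=x-\sigma y$ one has $\gamma=\sqrt{(x+\sigma)/(x-\sigma)}\,\tan(\theta/2)$ and
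$(1+\sigma)\chi+a\tilde\chi=a\chi+(1-\sigma)\tilde\chi=0$. The same holds with $\sigma\to-\sigma$. At these points the kernel of $\Psi$ is independent of position.
\item The change $S\to-S$ sends $\gamma$ to $-1/\gamma$, and $\Psi$ to $*\Psi$ times a constant matrix.
\item As $\gamma\to\infty$, we have $\chi\simeq(2w^3/\rho)^{1/2}\partial_t$ and $\tilde\chi\simeq(w/2\rho)^{1/2}(\partial_\phi+2a\partial_t)$, with relative corrections $O(1/w)$.
\end{enumerate}
At fixed $w$ one has $\partial_\xi\ln\gamma=i\beta/(2\rho S)$, where $\beta/S=(\gamma+i)/(\gamma-i)$. Thus $\partial_\xi\Psi\,\Psi^{-1}$ is a rational function of $\gamma$. By properties 1--3 it is regular at the four zeros of $W$. By properties 3 and 4 it equals ${\cal A}_\xi+{\cal B}_\xi$ at $\gamma=\infty$ and ${\cal A}_\xi-{\cal B}_\xi$ at $\gamma=0$. Its only possible pole is a simple one at $\gamma=i$. It must therefore equal ${\cal A}_\xi+(\beta/S){\cal B}_\xi$. The $\bar\xi$ equation follows in the same way.

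The three independent products are
\begin{align}
k_1&\equiv\chi\odot\tilde\chi=P\odot*P-Z\odot*Z-\tau\,P\odot*Z,\nonumber\\
k_2&\equiv\chi\odot\chi-\tilde\chi\odot\tilde\chi=\tau(P\odot P-Z\odot Z)+4P\odot Z,\label{ks}\\
k_3&\equiv\chi\odot\chi+\tilde\chi\odot\tilde\chi=SN,\qquad N=\frac2\rho(P\odot P+Z\odot Z).\nonumber
\end{align}
Note that $k_1$, $k_2$ and $N=N_2w^2+N_1w+N_0$ are polynomials in $w$. Each $N_i$ is itself a linear perturbation.

\subsection{The ring source}

In this section a prime denotes evaluation at the ring, $\xi'=i\rho'$. For $k_i'$ it also denotes contraction with $u^\alpha u^\beta$. The symbols $q,\Gamma,e,j,l,K$ always refer to the ring. Its velocity in Carter's frame is $u=q(\rho',q-a)/\sqrt\Gamma$. Boosting to its rest frame gives
\begin{equation}\label{rest}
P'=\frac{w\,(e,-\rho')}{\sqrt\Gamma},\qquad
Z'=\frac{\big(-\rho'(q-a),\ q^2+aq-a^2-aq^3\big)}{\sqrt\Gamma}.
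\end{equation}
The $uu$ component of $N$ at the ring is then
\begin{equation}\label{nu}
\nu(w)=-\frac2\Gamma(eW+K).
\end{equation}
We write $\nu_2=-2e/\Gamma$ for its coefficient of $w^2$.

Let $\hat s$ be the tensor with $\hat s_{00}=\hat s_{11}=1$ and $\hat s_{01}=0$ in the rest frame of the ring. Near a line of dust the Einstein equations reduce to $\nabla^2h=-8\pi\lambda\hat s\,\delta^2$. We therefore need a solution of (\ref{lin}) which behaves as $4\lambda\hat s\ln(1/d)$. Consider
\begin{equation}\label{kernel}
{\cal K}(w)=\frac{4k_1k_1'+k_2k_2'}{SS'W^2}=\frac U{SS'}+\frac{N\nu}{W^2},\qquad
U=\frac{4k_1k_1'+k_2k_2'-k_3k_3'}{W^2}.
\end{equation}
The matrices $Q$ behind $k_1,k_2,k_3$ are orthogonal with respect to $\frac12{\rm tr}$, and have squared norms $W^2/4$, $W^2$ and $-W^2$. Expanding $\eta\hat s$ in this basis shows that $\eta U$ is the $\perp$ part of $\eta\hat s$ conjugated by $\Psi\Psi'^{-1}$. Consequently $U=\hat s$ at the ring. When $S$ and $S'$ have the same sign, properties 2--4 show that $U$ is regular at $w=\pm\sigma$ and bounded at infinity.

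Cut the $w$ plane from $\xi'$ to $\xi$ and from $\bar\xi'$ to $\bar\xi$, and take $SS'>0$ on the real axis. The integrals of ${\cal K}$ around the two cuts add up to zero. For $U/SS'$ this follows by pushing the contour to infinity, and the term $N\nu/W^2$ has no cuts at all.

Now integrate along a path which is symmetric under complex conjugation and crosses the real axis once:
\begin{equation}\label{H}
H_{\rm r,c,l}=-i\rho'\int_{\bar\xi'}^{\xi'}{\cal K}\,dw=-i\rho'\int_{\bar\xi}^{\xi}{\cal K}\,dw .
\end{equation}
The subscript indicates a crossing to the right of $\sigma$, between $-\sigma$ and $\sigma$, or to the left of $-\sigma$. Because the two cut integrals cancel, nothing else about the path matters, and the two forms in (\ref{H}) agree. Each $H$ is thus real and single-valued. In the first form the path can be held fixed locally, so each $H$ solves (\ref{lin}) away from the ring. The three differ by residues:
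\begin{equation}\label{res}
H_{\rm r}-H_{\rm c}=2\pi\rho'\mathop{\rm Res}_{\sigma}\frac{N\nu}{W^2},\quad
H_{\rm c}-H_{\rm l}=2\pi\rho'\mathop{\rm Res}_{-\sigma}\frac{N\nu}{W^2},\quad
H_{\rm r}-H_{\rm l}=2\pi\rho'\nu_2N_1 .
\end{equation}

As $d\to0$ we have $U-\hat s=O(\sqrt d)$ uniformly on the path for $H_{\rm c}$. Also, $-i\int dw/SS'$ is $\pi$ times the mean inverse distance to a circle of radius $\rho'$ in flat space, which is $\rho'^{-1}\ln(8\rho'/d)+o(1)$. Using (\ref{res}), we find for all three paths
\begin{equation}\label{near}
H=\hat s\ln\frac{8\rho'}d-i\rho'\int_{-i\rho'}^{i\rho'}\frac{N\nu}{W^2}\,dw+o(1).
\end{equation}
Hence $4\lambda H$ has the required source.

\subsection{Boundary conditions}

The quantities $S^2$, $\Sigma(k_i)_{00}$ and $\Sigma\rho(k_i)_{01}$ ($i=1,2$) are polynomials in $x$, $y$ and $w$. By the first form of (\ref{H}), $H_{00}$ and $\rho H_{01}$ are analytic in $(x,y)$ up to the axis and the horizon. Regularity then requires $\rho H_{01}=0$ on the axis. On the horizon it requires $\rho H_{01}=-\delta\Omega_H\,g_{\phi\phi}$, where the constant $\delta\Omega_H$ is the change in the angular velocity of the horizon.

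For small $\rho$ we use the second form of (\ref{H}), with the straight path $w=\zeta+i\rho\cos\vartheta$. It becomes
\begin{equation}\label{straight}
\rho'\int_0^\pi\frac{4k_1k_1'+k_2k_2'}{S'W^2}\,d\vartheta ,\qquad \tau=2i\cos\vartheta,
\end{equation}
which stays bounded as $\rho\to0$. This integral is $H_{\rm r}$ near the upper axis, $H_{\rm c}$ near the horizon, and $H_{\rm l}$ near the lower axis. Each of them has $\rho H_{01}=0$ on its own part of the boundary. For $N$ we have
\begin{equation}\label{Nb}
\rho N_{01}=-\frac\Delta\Sigma\big[(w\pm1)^2+a^2\big]\quad(y=\pm1),\qquad
\rho N_{01}=-\frac{a^2W+2\sigma^2R_+}{4R_+^2}\,g_{\phi\phi}\quad(x=\sigma).
\end{equation}
It follows from (\ref{res}) and (\ref{Nb}) that
\begin{equation}\label{Hhat}
\hat H=\tfrac12(H_{\rm r}+H_{\rm l})+2\pi\rho'\nu_2N_2
\end{equation}
is regular on both parts of the axis and on the horizon. The differences between the residues of $1/W$ and $1/W^2$ at $\sigma$ and at $-\sigma$ are $1/\sigma$ and $-1/2\sigma^3$. With these, the perturbation $4\lambda\hat H$ has
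\begin{equation}\label{dOm}
\delta\Omega_H=-\frac{mz\,(2e-K)}{R_+\Gamma}=-\frac{mz\,(al-\sigma^2j)}{R_+\Gamma}.
\end{equation}

At large $x$, Eqs.~(\ref{ks}) and (\ref{H}) give $\hat H_{00}=O(1/x)$ and $\rho\hat H_{01}=f(y)+O(1/x)$. The flat-space limit of (\ref{lin}) gives $d^2f/dy^2=0$, and regularity on the axis gives $f(\pm1)=0$. Thus $f=0$, and $\hat H$ is asymptotically flat.

The mass can be read from (\ref{straight}) on the upper axis, since $\hat H-H_{\rm r}$ contributes only $O(x^{-2})$ to the $00$ component. There $w=x$, the terms in $\tau$ average out, $(k_1)_{00}\simeq x^2/2$ and $(k_2)_{00}\simeq-2ax$. From (\ref{rest}), at large $w$,
\[
k_1'\simeq\frac{w^2}{2\Gamma}\big[e^2+\rho'^2+2q^2(q^2-1)-4ae\big],\qquad k_2'\simeq-\frac{2ew^3}\Gamma .
\]
Using $e^2+\rho'^2+2q^2(q^2-1)=e/\Omega+l$, we obtain $4\lambda\hat H_{00}\simeq2m(E+\Omega L)/x$. The total mass is thus changed by $m(E+\Omega L)$.

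Carter's linearized uniqueness theorem \cite{Car} states that the only regular, asymptotically flat, stationary and axisymmetric vacuum perturbations of a Kerr black hole are changes of its mass and spin. The physical field therefore differs from $4\lambda\hat H$ by such a change, which we now determine.

The Smarr formula \cite{BCH} is $M_{\rm ADM}=\sigma+2\Omega_HJ_H+m(E+\Omega L)$, where $2\sigma$ is the length of the horizon in Weyl coordinates. The field $\hat H$ leaves $\sigma$ unchanged, so by the mass just found it also leaves $\Omega_HJ_H$ unchanged. Since $J_H/\Omega_H=2R_+$, it has $\delta J_H=-2R_+\delta\Omega_H$ (at $a=0$ by continuity).

The physical field has $\delta J_H=0$ and an unchanged area, and hence $\delta M_{\rm ADM}=mE$ by the first law. We must therefore add the Kerr perturbation with $\delta M=-m\Omega L$ and $\delta J=2R_+\delta\Omega_H$, that is,
\[
\delta M=-\frac{mz}\Gamma\,l,\qquad \delta a=\delta J-a\,\delta M=-\frac{mz}\Gamma(al-2\sigma^2j).
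\]
Its $uu$ component on the geodesic is gauge invariant. In Boyer-Lindquist coordinates it is
\begin{equation}\label{kerr}
\frac2\Gamma\big(q^4\delta M-j\,\delta a\big)=-4\lambda\,\frac{\pi\rho'}{\Gamma^2}\big(l^2+2\sigma^2j^2\big).
\end{equation}

It remains to evaluate the $uu$ component of (\ref{near}) for $H_{\rm r}$ and $H_{\rm l}$. By (\ref{nu}) the integrand is $(4/\Gamma^2)(e^2+2eK/W+K^2/W^2)$. For the last two terms the path can be deformed through infinity onto the part $|w|>\rho'$ of the imaginary axis. Both paths give
\begin{equation}\label{fin}
-i\rho'\int\frac{\nu^2}{W^2}\,dw=\frac{\rho'}{\Gamma^2}\big(8\rho'e^2+16eKI_1-8K^2I_2\big).
\end{equation}
The last term of (\ref{Hhat}) contributes $2\pi\rho'\nu_2^2=8\pi\rho'e^2/\Gamma^2$. Adding this to (\ref{kerr}) and (\ref{fin}) gives (\ref{huu}) and (\ref{calF}).

\section{The innermost stable circular orbit}

As in \cite{Hod}, we identify the ISCO with the minimum of the energy along the sequence of equilibria. The black-hole parameters, $m$ and $b$ are held fixed. By (\ref{first}) we have $dM_{\rm ADM}=\Omega\,dJ$, so the condition is $\partial^2F/\partial\Omega^2=0$. Write (\ref{F}) as
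\begin{equation}
F=1+m\Omega\Big(\sqrt\Gamma-\frac\mu{2\pi}\Upsilon\Big),\qquad
\Upsilon=\Upsilon_0(\Lambda+{\cal F}),\qquad \Upsilon_0=\frac{\Omega\Gamma}\rho .
\end{equation}
Because $1/\Omega=q^3+a$, the condition becomes
\begin{equation}\label{cond}
{\cal D}\Big(\sqrt\Gamma-\frac\mu{2\pi}\Upsilon\Big)=0,\qquad {\cal D}\equiv q^2\partial_q^2-2q\,\partial_q .
\end{equation}
The derivatives act also on the thickness, which varies as $r\propto(z/\rho)^{(1-n)/2}$ by (\ref{rlaw}).

Direct differentiation gives ${\cal D}\sqrt\Gamma=3q^6(q^4-6q^2+8aq-3a^2)/\Gamma^{3/2}$. The zero of this expression is the test-mass ISCO $R_0=q_0^2$ \cite{BPT}, where its $q$ derivative equals $12q^3/\sqrt\Gamma$. Solving (\ref{cond}) to first order and using $\delta\Omega/\Omega=-3q^2\Omega\,\delta q$, we find
\begin{equation}\label{shift}
\frac{\Omega_{\rm isco}}{\Omega_0}-1=-\frac\mu{8\pi}\,\frac zq\,{\cal D}\Upsilon\Big|_{q=q_0}
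\equiv\mu\big[g(a)\ln(M/r)+c(a,n)\big].
\end{equation}
Here $r$ is the half-thickness at the ISCO. The neglected terms are of order $\mu^2\ln^2(M/r)$ and $r^2/M^2$. Since $\Upsilon$ is elementary, (\ref{shift}) is a closed formula for both $g$ and $c$.

To display $g$, let $s=\sqrt{3R_0-2}$, so that $a=q_0(4-s)/3$. The values $s=1,4,5$ correspond to $a=1,0,-1$. Put $\omega=(s^2+2)/(s^2-s+6)$, and let a dot denote $q\partial_q$. At the ISCO,
\begin{gather*}
\frac zq=\frac{\sqrt3(s-1)}{s^2-s+6},\qquad \Upsilon_0=\frac{\omega(s-1)}2,\qquad
(\ln\Omega)\dot{}=-3\omega,\qquad (\ln\Omega)\ddot{}=-9\omega(1-\omega),\\
(\ln\Gamma)\dot{}=\frac{6s}{s-1},\quad (\ln\Gamma)\ddot{}=\frac{-18s}{(s-1)^2},\quad
(\ln\rho)\dot{}=\frac{3(s+1)}{2(s-1)},\quad (\ln\rho)\ddot{}=\frac{3(s^2-6s-1)}{2(s-1)^2}.
\end{gather*}
With ${\cal D}\Upsilon_0=\ddot\Upsilon_0-3\dot\Upsilon_0$, these give
\begin{equation}\label{g}
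g=\frac{3\sqrt3}{64\pi}\,\frac{(s-1)(s^2+2)(5s^5-11s^4+115s^3-s^2+120s-84)}{(s^2-s+6)^4}.
\end{equation}

In the Schwarzschild case,
\[
\Upsilon_0{\cal F}=R^{-5/2}\Big[\frac{8\rho(R^2-4R+6)-\pi(R^3-8R^2+32R-24)}{R-3}+16x\arcsin\frac1x\Big].
\]
At $R=6$ we have $z/q=\sqrt3/6$ and
\begin{align*}
{\cal D}(\Upsilon_0\Lambda)&=-\frac{93}8\ln\frac{96\sqrt6}{5r}+\frac{549}{100}+\frac{39}{32}(1-n),\\
{\cal D}(\Upsilon_0{\cal F})&=\frac{1372}{45}+\frac{272\arcsin(1/5)-332\pi}{9\sqrt6}.
\end{align*}
The shift is therefore
\begin{align}
\frac{\Omega_{\rm isco}}{\Omega_0}-1&=\mu\Big[\frac{31\sqrt3}{128\pi}\ln\frac{96\sqrt6\,M}{5r}+\frac{83}{108\sqrt2}-\frac{32381\sqrt3}{43200\pi}\nonumber\\
&\qquad\quad-\frac{17\arcsin(1/5)}{27\sqrt2\,\pi}-\frac{13\sqrt3}{512\pi}(1-n)\Big]\nonumber\\
&\simeq\mu\big[0.1335\ln(M/r)+0.616-0.014(1-n)\big].\label{schw}
\end{align}
The coefficient of the logarithm in (\ref{hod}) is $0.1688$.

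For counter-rotating rings in the extremal limit $a\to-1$, we have $I_1=1/x$ and $I_2=1/3x^3$. At $q=3$ one finds $z/q=2\sqrt3/13$ and
\begin{align*}
{\cal D}(\Upsilon_0\Lambda)&=-\frac{29889}{2197}\ln\frac{72}r+\frac{891}{169}+\frac{6075}{8788}(1-n),\\
{\cal D}(\Upsilon_0{\cal F})&=\frac{1852336}{59319}-\frac{245185\,\pi}{19773}.
\end{align*}
Hence
\begin{equation}
\frac{\Omega_{\rm isco}}{\Omega_0}-1\simeq\mu\big[0.1442\ln(M/r)+0.643-0.007(1-n)\big].
\end{equation}
The corresponding coefficient of the logarithm in \cite{Hod} is $0.1908$.

For co-rotating rings near extremality, put $a=1-\epsilon$, $q=1+p$ and $v=\epsilon/p^2$. To leading order in $p$ we have $\Gamma=p^2(3-2v)$, $\rho=p\sqrt{4-2v}$, $e=p$, $l=2p$ and $K=O(p^3)$. It follows that
\[
\Upsilon=\frac{2\pi(1-v)}{3-2v}+p\,\Upsilon_1(p,v),
\]
where $\Upsilon_1$ is analytic near $p=v=0$. At the ISCO, $\epsilon\simeq2p^3$ and $z\simeq\sqrt3\,p/2$. The first term contributes $-8\pi/3p+O(1)$ to ${\cal D}\Upsilon$, and the second remains bounded. Taking the logarithmic term from (\ref{g}), we obtain
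\begin{equation}\label{ext}
\frac{\Omega_{\rm isco}}{\Omega_0}-1=\mu\Big[\frac1{2\sqrt3}+\frac{3\sqrt3}{128\pi}(4\epsilon)^{1/3}\big[1+O(\epsilon^{1/3})\big]\ln(M/r)+O(\epsilon^{1/3})\Big].
\end{equation}
The limit $\mu\to0$ is understood to be taken first. The logarithmic term is eight times smaller than in \cite{Hod}, and the constant does not vanish as $\epsilon\to0$.

This constant equals the central value found for a point particle, $C_1-1=1/2\sqrt3$ in the notation of \cite{vdM}. That value comes entirely from the mass and angular momentum perturbations, which a particle and a ring share. The agreement is an independent strong-field check of the $\pi$ term in (\ref{calF}).

Finally, the quintic in (\ref{g}) equals $s^3(5s^2-11s+115)+(120s-s^2-84)$, and both terms are positive for $1\le s\le5$. Thus $g>0$ for $-1\le a<1$. The function $c$ is continuous in $a$, and by (\ref{ext}) it is positive near $a=1$. For each $n$ there is consequently a thickness, independent of the spin, below which the complete first-order shift is positive:
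\begin{equation}
\Omega_{\rm isco}>\Omega_0 .
\end{equation}

\section{Summary and Discussion}

We have obtained the free energy of a thin polytropic ring around a Kerr black hole through second order in the mass of the ring, Eqs.~(\ref{calF}) and (\ref{F}). The result is elementary, and it involves no expansion in the spin or in the orbital velocity. It yields the complete first-order shift (\ref{shift}) of the ISCO frequency. To our knowledge, neither the constant $c$ nor the coefficient (\ref{g}) has been given before.

The calculation confirms the two qualitative conclusions of \cite{Hod}: the shift grows as $\mu\ln(M/r)$, and it is positive for thin rings. The coefficient differs for two reasons.

(1) The logarithmic self-energy is $-(m^2z^2/2\pi\rho)\ln(M/r)$. It reduces to the Newtonian expression $-(m^2/2\pi R)\ln(M/r)$ only far from the black hole.

(2) This term corrects the free energy at fixed frequency, whereas in \cite{Hod} it is added to the energy at fixed radius. The self-attraction of the ring changes its speed at a given radius by a relative amount of order $\mu\ln(M/r)$, which is the order of the shift itself. Even in Newtonian gravity, the extra kinetic energy cancels half of the self-energy at fixed radius.

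Our ISCO is the turning point of a sequence of axisymmetric equilibria. We have not studied non-axisymmetric modes, which can fragment a slender self-gravitating ring. Nor do the results apply to thick or tidally dominated tori, which violate (\ref{regime}). Within that regime they give an analytic benchmark, at arbitrary spin, for numerical solutions describing black holes surrounded by matter.

\begin{thebibliography}{99}
\bibitem{BPT} J. M. Bardeen, W. H. Press, and S. A. Teukolsky, Astrophys. J. {\bf 178}, 347 (1972).
\bibitem{BS} L. Barack and N. Sago, Phys. Rev. Lett. {\bf 102}, 191101 (2009).
\bibitem{Iso} S. Isoyama {\it et al.}, Phys. Rev. Lett. {\bf 113}, 161101 (2014).
\bibitem{vdM} M. van de Meent, Phys. Rev. Lett. {\bf 118}, 011101 (2017), arXiv:1610.03497. The analytic value is credited there to unpublished work by Warburton, Casals, Kavanagh, Ottewill, and Wardell.
\bibitem{Will} C. M. Will, Astrophys. J. {\bf 191}, 521 (1974); {\bf 196}, 41 (1975).
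\bibitem{CS} P. \v{C}\'{\i}\v{z}ek and O. Semer\'ak, Astrophys. J. Suppl. Ser. {\bf 232}, 14 (2017).
\bibitem{ST} Y. Sano and H. Tagoshi, arXiv:1412.8607.
\bibitem{KK} D. Kofro\v{n} and P. Kotla\v{r}\'{\i}k, arXiv:2608.24096.
\bibitem{Hod} S. Hod, {\it Self-gravitating ring of matter in orbit around a black hole: The innermost stable circular orbit}, arXiv:1404.1566.
\bibitem{Hod2} S. Hod, arXiv:1311.1281; arXiv:2101.08276.
\bibitem{LBB} A. Le Tiec, E. Barausse, and A. Buonanno, Phys. Rev. Lett. {\bf 108}, 131103 (2012).
\bibitem{BZ} V. A. Belinskii and V. E. Zakharov, Sov. Phys. JETP {\bf 50}, 1 (1979); G. Neugebauer, J. Phys. A {\bf 13}, L19 (1980).
\bibitem{BM} P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46}, 215 (1987).
\bibitem{Ost} J. Ostriker, Astrophys. J. {\bf 140}, 1056 (1964); {\bf 140}, 1067 (1964).
\bibitem{PH} D. Petroff and S. Horatschek, arXiv:0808.2612.
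\bibitem{BCH} J. M. Bardeen, B. Carter, and S. W. Hawking, Commun. Math. Phys. {\bf 31}, 161 (1973).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\it The Classical Theory of Fields}, 4th ed. (Pergamon, Oxford, 1975), Sec.~106.
\bibitem{Car} B. Carter, Phys. Rev. Lett. {\bf 26}, 331 (1971).
\end{thebibliography}
\end{document}
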